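\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\ex{\mathrm{ex}}
\def\vol{\mathrm{vol}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\title{Superquadratically many triangles in $K_{1,2,2}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,K_3,H)$ be the largest number of triangles in an $n$-vertex graph with no copy of $H$. A graph avoids the wheel $K_{1,2,2}$ exactly when none of its neighbourhoods contains a $4$-cycle. It is known that $\ex(n,K_3,K_{1,2,2})$ lies between $\Omega(n^2)$ and $o(n^{5/2})$, and Mubayi and Verstra\"ete asked whether it is $O(n^2)$.

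We answer this question in the negative, by showing that $\ex(n,K_3,K_{1,2,2})\geq n^{2+1/2000}$ for all large $n$. It follows that the $3$-uniform expansion of an even wheel can have superquadratic Tur\'an number. The construction combines the triangular lattice with ternary intersecting codes.
\end{abstract}

\section{Introduction}

Forbidding a subgraph limits not only the number of edges of a graph, but also the number of copies of other small structures in it. For graphs $T$ and $H$, the \emph{generalised Tur\'an number} $\ex(n,T,H)$ is the largest number of copies of $T$ in an $H$-free graph on $n$ vertices. Its systematic study was begun by Alon and Shikhelman~\cite{AS}. When $T$ is a triangle and $\chi(H)\geq 4$, this number has order $n^3$. When $\chi(H)=3$, its growth is poorly understood even for very small $H$. For example, the case $H=K_{1,1,2}$ is the problem of Ruzsa and Szemer\'edi~\cite{RS}, who showed that the answer is $o(n^2)$ and, using a construction of Behrend~\cite{Beh}, that it is at least $n^{2-o(1)}$.

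This paper is about the graph $K_{1,2,2}$, the wheel with four spokes. A graph is $K_{1,2,2}$-free if and only if every neighbourhood induces a $C_4$-free graph. Hence the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} gives $\ex(n,K_3,K_{1,2,2})=O(n^{5/2})$. For a lower bound, take $K_{n/2,n/2}$ and add a perfect matching inside each part. This graph has $n^2/4$ triangles, and each neighbourhood is a union of triangles sharing a single vertex. Mubayi and Verstra\"ete asked whether this example has the right order of magnitude (see also~\cite{MM}).

\begin{question}[Mubayi and Verstra\"ete~\cite{MV}]\label{q:MV}
Is it true that $\ex(n,K_3,K_{1,2,2})=O(n^2)$?
\end{question}

Using the triangle removal lemma, Mubayi and Mukherjee showed that the simple upper bound is not tight.

\begin{theorem}[Mubayi and Mukherjee~\cite{MM}]
We have $\ex(n,K_3,K_{1,2,2})=o(n^{5/2})$.
\end{theorem}

Balogh, Jiang and Luo~\cite{BJL} obtained a saving of the same kind for the number of $r$-cliques in graphs avoiding any fixed complete $r$-partite graph. As far as we know, no lower bound of order larger than $n^2$ has been found. Our main result answers Question~\ref{q:MV} in the negative, with a polynomial gain.

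\begin{theorem}\label{thm:main}
For all sufficiently large $n$, there is a tripartite $K_{1,2,2}$-free graph on $n$ vertices with at least $n^{2+1/2000}$ triangles.
\end{theorem}

Question~\ref{q:MV} arose from a problem on hypergraphs. The \emph{expansion} $H^+$ of a graph $H$ is the $3$-uniform hypergraph formed by enlarging every edge of $H$ with its own new vertex. Write $\ex_3(n,H^+)$ for the largest number of edges in an $H^+$-free $3$-uniform hypergraph on $n$ vertices. Kostochka, Mubayi and Verstra\"ete~\cite{KMV} asked which graphs satisfy $\ex_3(n,H^+)=O(n^2)$, and the even wheels were left as an open case (see~\cite{KMV,MV}). If $G$ is $H$-free, then its triangles form an $H^+$-free hypergraph. So Theorem~\ref{thm:main} decides the first even wheel.

\begin{corollary}
For all sufficiently large $n$, we have $\ex_3(n,K_{1,2,2}^+)\geq n^{2+1/2000}$.
\end{corollary}

We have not optimised the constant $1/2000$. It is small because the whole gain comes from the inequality $9/5>16/9$, as we now explain.

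\subsection{Proof overview and notation}

We say that a subset $S$ of an abelian group is a \emph{Sidon set} if $s_1+s_2=s_3+s_4$ with $s_1,\dots,s_4\in S$ implies $s_1\in\{s_3,s_4\}$. Suppose that the vertices of a tripartite graph are vectors, and that the sum of every triangle lies in a fixed Sidon set $S$. Then no neighbourhood contains a $4$-cycle. The difficulty is that membership of $x+y+z$ in $S$ is a condition on three vertices, whereas the edges of a graph can only impose conditions on two at a time.

One condition on three vectors can be imposed in this way. Setting $f(x,y)=|x|^2+2\langle x,y\rangle$, we have
\begin{equation}\label{eq:identity}
|x+y+z|^2=f(x,y)+f(y,z)+f(z,x),
\end{equation}
so bounding $f$ on the edges bounds the length of the sum of every triangle. Controlling triangles through pairwise distances in high dimension goes back to Behrend~\cite{Beh} and Ruzsa and Szemer\'edi~\cite{RS}. The closest constructions to ours are those of Fox and Loh~\cite{FL}, Alon, Moitra and Sudakov~\cite{AMS} and Gowers and Janzer~\cite{GJ}. In those papers the aim is that each edge lies in few triangles, or has a similar property. We need each edge to lie in many triangles, with the sums of these triangles forming a Sidon set. To arrange this, we make all the sums lie in one translate of a lattice, and use~\eqref{eq:identity} to force them to be shortest vectors of that translate.

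Here is an informal count. Let the three parts consist of the lattice points in a large ball in $\R^d$, about $n$ of them. For two random points $x,y$ of the ball, the probability that $x+y$ also lies in the ball is roughly $(3/4)^{d/2}$. So we expect roughly $|S|(3/4)^{d/2}n^2$ triangles, and we need a translate of a lattice whose shortest vectors form a Sidon set of size exponentially larger than $(4/3)^{d/2}$.

The obvious first attempt starts with the $2^d$ vertices of a cube, which are the shortest vectors in $(\Z+\frac12)^d$, and keeps those lying in a coset of a binary linear code. They form a Sidon set provided that the code is \emph{intersecting}, meaning that no two non-zero codewords have disjoint supports. A random linear code with about $(2/\sqrt3)^d$ words has this property. Since $(2/\sqrt3)^d=(4/3)^{d/2}$, this attempt exactly breaks even. We replace the cube by a product of $m=d/2$ equilateral triangles and the binary code by a ternary one. This gives a Sidon set of size about $(3/\sqrt5)^m$, and $3/\sqrt5>4/3$.

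Throughout, we identify $\C^m$ with $\R^{2m}$, and write $|\cdot|$, $\langle\cdot,\cdot\rangle$ and $\vol$ for the Euclidean norm, the real inner product and Lebesgue measure. We write $\one=(1,\dots,1)\in\C^m$. Asymptotic notation in Section~\ref{sec:proof} refers to $m\to\infty$.

\medskip
\noindent\textbf{Organisation of the paper.} In Section~\ref{subsec:sidon} we introduce the lattice and split the shortest vectors of one of its translates into large Sidon sets. In Section~\ref{subsec:counting} we find three sets of points with many triples summing to a shortest vector. In Section~\ref{subsec:graph} we turn these sets into a graph and prove Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Sidon sets of shortest vectors}\label{subsec:sidon}

Let $\omega=e^{2\pi i/3}$, let $U=\{1,\omega,\omega^2\}$, and let $L\subset\C$ be the lattice with basis $\omega-1$ and $\omega^2-1$. This is a triangular lattice with side length $\sqrt3$. Its Voronoi cell $K$ is a regular hexagon centred at $0$, with circumradius $1$ and area $\kappa=3\sqrt3/2$. The set $U$ lies in the translate $1+L$, and our first lemma says that all other points of this translate are much farther from the origin.

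\begin{lemma}\label{lemma:shortest}
If $s\in\one+L^m$ and $|s|^2<m+3$, then $s\in U^m$.
\end{lemma}
\begin{proof}
Every $z\in1+L$ can be written as $z=a+b\omega+c\omega^2$ with integers $a,b,c$ satisfying $a+b+c=1$. Then
\[
|z|^2=a^2+b^2+c^2-ab-bc-ca=\frac{3(a^2+b^2+c^2)-1}{2}.
\]
The integer $a^2+b^2+c^2$ is odd. If it equals $1$, then $z\in U$ and $|z|^2=1$. Otherwise it is at least $3$, and $|z|^2\geq4$. So a single coordinate of $s$ outside $U$ forces $|s|^2\geq m+3$.
\end{proof}

Next we need an intersecting code. The following lemma is the ternary case of a standard probabilistic bound, which for binary codes is attributed to Koml\'os (see Cohen and Lempel~\cite{CL}). We include the proof.

\begin{lemma}\label{lemma:code}
If $9^r\geq5^m$, then there is a linear map $M:\F_3^m\to\F_3^r$ whose kernel does not contain two non-zero vectors with disjoint supports.
\end{lemma}
\begin{proof}
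Choose $M$ uniformly at random. Two non-zero vectors $u,v$ with disjoint supports are linearly independent, so $Mu=Mv=0$ with probability $9^{-r}$. In each coordinate there are five possibilities for $(u_j,v_j)$, so there are fewer than $5^m$ such pairs. Hence the expected number of pairs in the kernel is less than $1$.
\end{proof}

We now transfer this code to the lattice.

\begin{lemma}\label{lemma:sidon}
For every $m\geq 1$ there are an abelian group $\Gamma$ with $5^{m/2}\leq|\Gamma|\leq3\cdot5^{m/2}$ and a homomorphism $\varphi:L^m\to\Gamma$ such that, for every $w\in\Gamma$, the set
\[
S_w=\{s\in U^m:\varphi(s-\one)=w\}
\]
is a Sidon set.
\end{lemma}
\begin{proof}
Let $r$ be the least integer with $9^r\geq5^m$, let $\Gamma=\F_3^r$, and let $M$ be given by Lemma~\ref{lemma:code}. Let $\psi:L\to\F_3$ be the homomorphism with $\psi(\omega-1)=1$ and $\psi(\omega^2-1)=2$, and apply it coordinatewise to $L^m$. Set $\varphi=M\circ\psi$. For $s\in U^m$ write $\bar s=\psi(s-\one)\in\F_3^m$. Since $\psi(\omega^k-1)=k$ for $k=0,1,2$, two vectors $s,s'\in U^m$ agree in a coordinate if and only if $\bar s$ and $\bar s'$ do.

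Suppose that $s_1+s_2=s_3+s_4$ with $s_1,\dots,s_4\in S_w$. The set $U$ is itself a Sidon set, because the three vertices and the three edge midpoints of a triangle are distinct. So in each coordinate $s_1$ agrees with $s_3$ or with $s_4$. In other words, $\bar s_1-\bar s_3$ and $\bar s_1-\bar s_4$ have disjoint supports. Both vectors lie in the kernel of $M$, so one of them is zero. Thus $s_1=s_3$ or $s_1=s_4$.
\end{proof}

\subsection{Counting good triples}\label{subsec:counting}

From now on we fix
\[
R=5000,\qquad \beta=\frac{\pi e}{\kappa}=3.2869\ldots,\qquad B=\{x\in\C^m:|x|^2\leq Rm\}.
\]
The vertices of our graph will be points of $B$ lying in three translates of $L^m$. We first bound the number of such points.

\begin{lemma}\label{lemma:ball}
Every translate of $L^m$ has at most $2\big(\beta(R+1)\big)^m$ points in $B$.
\end{lemma}
\begin{proof}
To each such point $x$ assign the set $K_x=\{x+u:u\in K^m,\ \langle x,u\rangle\leq0\}$. These sets lie in distinct tiles of a tiling by translates of $K^m$. Each has volume at least $\kappa^m/2$, since $K^m$ is centrally symmetric. Moreover, every $x+u\in K_x$ satisfies $|x+u|^2\leq|x|^2+|u|^2\leq(R+1)m$. So all the sets $K_x$ lie in a ball of volume
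\[
\frac{\big(\pi(R+1)m\big)^m}{m!}\leq\big(\pi e(R+1)\big)^m,
\]
and the lemma follows on dividing by $\kappa^m/2$.
\end{proof}

\begin{definition}
A triple $(x_1,x_2,x_3)$ of points of $B$ is \emph{good} if $x_1+x_2+x_3\in U^m$.
\end{definition}

The next lemma is the continuous version of the count of good triples. It is the source of the factor $3/4$ in the overview.

\begin{lemma}\label{lemma:volume}
For $s\in U^m$, let $\Omega_s=\{(x_1,x_2)\in B\times B:s-x_1-x_2\in B\}$. Then, uniformly in $s$,
\[
\vol(\Omega_s)\geq e^{-o(m)}\Big(\tfrac34\,\pi^2e^2(R-1)^2\Big)^m.
\]
\end{lemma}
\begin{proof}
Put $V=R-1$ and $q(y_1,y_2)=|y_1|^2+|y_2|^2+|y_1+y_2|^2$. On $\C^2$ this is the Hermitian form with matrix $A=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, whose determinant is $3$. Hence
\[
\rho(y_1,y_2)=\Big(\frac{4}{3\pi^2V^2}\Big)^m\exp\Big(-\frac{2q(y_1,y_2)}{3V}\Big)
\]
is a probability density on $\C^m\times\C^m$. Sample $(y_1,y_2)$ from it and let $y_3=-y_1-y_2$. The $m$ coordinates of $(y_1,y_2)$ are independent centred complex Gaussian vectors with covariance matrix
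\[
\frac{3V}{2}A^{-1}=V\begin{pmatrix}1&-1/2\\-1/2&1\end{pmatrix}.
\]
In particular, $\mathbb E|y_i|^2=Vm$ for $i=1,2,3$.

Set $x_i=y_i+s/3$. Then $x_1+x_2+x_3=s$ and $\mathbb E|x_i|^2=(V+1/9)m$, while $\mathbb E\,q(y_1,y_2)=3Vm$. Each of the four variables $|x_1|^2$, $|x_2|^2$, $|x_3|^2$ and $q(y_1,y_2)$ is a sum of $m$ independent terms whose variances are bounded by an absolute constant. So by Chebyshev's inequality, for large $m$ the event
\[
x_1,x_2,x_3\in B\qquad\text{and}\qquad q(y_1,y_2)\geq3V(m-m^{2/3})
\]
has probability at least $1/2$. On this event we have
\[
\rho(y_1,y_2)\leq\Big(\frac{4}{3\pi^2e^2V^2}\Big)^me^{2m^{2/3}}.
\]
Therefore the set of pairs $(y_1,y_2)$ for which it holds has volume at least $\frac12e^{-2m^{2/3}}(\frac34\pi^2e^2V^2)^m$. The translate of this set by $(s/3,s/3)$ is contained in $\Omega_s$.
\end{proof}

To pass from volumes to lattice points without any loss, we average over translates.

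\begin{lemma}\label{lemma:triples}
There are $t_1,t_2,t_3\in\C^m$ with $t_1+t_2+t_3=\one$ such that, for $X_i=(t_i+L^m)\cap B$, the number of good triples in $X_1\times X_2\times X_3$ is at least
\[
e^{-o(m)}\Big(\tfrac94\,\beta^2(R-1)^2\Big)^m.
\]
\end{lemma}
\begin{proof}
Choose $t_1$ and $t_2$ independently and uniformly from $K^m$, and put $t_3=\one-t_1-t_2$. Fix $s\in U^m$. Since $K^m$ is a fundamental domain for $L^m$, the expected number of points of $(t_1+L^m)\times(t_2+L^m)$ in $\Omega_s$ is $\vol(\Omega_s)/\kappa^{2m}$. For each such point $(x_1,x_2)$, the vector $x_3=s-x_1-x_2$ lies in $B$. It also lies in $t_3+L^m$, because $s\in\one+L^m$. So $(x_1,x_2,x_3)$ is a good triple in $X_1\times X_2\times X_3$ with sum $s$.

Summing over the $3^m$ choices of $s$ and applying Lemma~\ref{lemma:volume}, we see that the expected number of good triples is at least the stated bound. Some choice of $t_1$ and $t_2$ does at least as well as the expectation.
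\end{proof}

\subsection{Construction of the graph}\label{subsec:graph}

It remains to choose the vertices so that all the sums fall into one of the sets $S_w$, and to choose the edges so that all the triangles are good. Both choices are made by the pigeonhole principle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be large. Take $\Gamma$ and $\varphi$ from Lemma~\ref{lemma:sidon}, and take $t_i$ and $X_i$ from Lemma~\ref{lemma:triples}. Let $T$ be the number of good triples in $X_1\times X_2\times X_3$. The index $i$ is read modulo $3$ throughout.

Give each $x\in X_i$ the colour $\varphi(x-t_i)\in\Gamma$, and set
\[
N=\left\lceil\frac{2\big(\beta(R+1)\big)^m}{|\Gamma|}\right\rceil.
\]
Split each colour class of $X_i$ into \emph{pieces} of size exactly $N$ and at most one smaller piece. By Lemma~\ref{lemma:ball}, there are at most $|\Gamma|$ pieces of size $N$ in $X_i$, so there are at most $2|\Gamma|$ pieces in total.

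For each good triple $(x_1,x_2,x_3)\in X_1\times X_2\times X_3$, record the three pieces containing its points and the three integers $\lceil f(x_i,x_{i+1})\rceil$, where $f(x,y)=|x|^2+2\langle x,y\rangle$ as before. Since $|f|\leq3Rm$ on $B\times B$, there are at most $\big(2|\Gamma|(6Rm+1)\big)^3$ possible records. So there are pieces $Y_i\subseteq X_i$ and integers $k_1,k_2,k_3$ which form the record of at least
\[
T'=\frac{T}{\big(2|\Gamma|(6Rm+1)\big)^3}
\]
good triples. Applying~\eqref{eq:identity} to any one of these triples, whose sum has squared length $m$, we get
\begin{equation}\label{eq:k}
k_1+k_2+k_3<m+3.
\end{equation}

Let $G$ be the tripartite graph whose parts are disjoint copies of $Y_1,Y_2,Y_3$, and in which $x\in Y_i$ is adjacent to $y\in Y_{i+1}$ if and only if $f(x,y)\leq k_i$. Every good triple with the chosen record is a triangle of $G$. So $G$ has at most $3N$ vertices and at least $T'$ triangles.

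We now show that $G$ is $K_{1,2,2}$-free. Let $w_i$ be the common colour of the points of $Y_i$, and let $w=w_1+w_2+w_3$. Consider an arbitrary triangle $x_1x_2x_3$ of $G$, with $x_i\in Y_i$, and let $s=x_1+x_2+x_3$. Then $s\in\one+L^m$, and by~\eqref{eq:identity} and~\eqref{eq:k} we have $|s|^2\leq k_1+k_2+k_3<m+3$. Hence $s\in U^m$ by Lemma~\ref{lemma:shortest}. Also,
\[
\varphi(s-\one)=\varphi(x_1-t_1)+\varphi(x_2-t_2)+\varphi(x_3-t_3)=w.
\]
Thus the sum of every triangle of $G$ lies in the Sidon set $S_w$.

Suppose that the neighbourhood of a vertex $x$ contains a $4$-cycle $yzy'z'$. This cycle alternates between the two parts not containing $x$. So $y,y'$ are distinct vectors from one part, and $z,z'$ are distinct vectors from the other. The four sums in the identity
\[
(x+y+z)+(x+y'+z')=(x+y+z')+(x+y'+z)
\]
are sums of triangles, so they all belong to $S_w$. It follows that $x+y+z$ equals $x+y+z'$ or $x+y'+z$. Hence $z=z'$ or $y=y'$, a contradiction.

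Finally, we compare the numbers of vertices and triangles. Let
\[
\lambda=\frac{\beta(R+1)}{\sqrt5}\qquad\text{and}\qquad g=\frac{9}{4\sqrt5}\Big(\frac{R-1}{R+1}\Big)^2.
\]
Since $|\Gamma|=\Theta(5^{m/2})$, we have $N=\Theta(\lambda^m)$, and Lemma~\ref{lemma:triples} gives
\[
T'\geq e^{-o(m)}\Big(\frac{9\beta^2(R-1)^2}{4\cdot5^{3/2}}\Big)^m=e^{-o(m)}(g\lambda^2)^m.
\]
With $R=5000$ we have $1<\lambda<8000$ and $g>1.0062\cdot0.9992>1.005$. Therefore
\[
c:=\frac{\log g}{\log\lambda}>\frac{0.0049}{9}>\frac1{2000},
\]
where the logarithms are natural. Given a large $n$, choose the largest $m$ for which $3N\leq n$, so that $\lambda^m=\Theta(n)$. Adding isolated vertices to $G$, we obtain a tripartite $K_{1,2,2}$-free graph on $n$ vertices with at least $n^{2+c-o(1)}\geq n^{2+1/2000}$ triangles.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} settles Question~\ref{q:MV}, but it does not determine the order of $\ex(n,K_3,K_{1,2,2})$, and the gap between the exponents $2+1/2000$ and $5/2$ is wide. The natural way to improve our lower bound is to find translates of lattices in $\R^d$ whose shortest vectors form larger Sidon sets. For instance, ternary intersecting codes of higher rate than those in Lemma~\ref{lemma:code} would give a better exponent by the same proof. Using a larger simplex in place of the triangle does not help if the code is random. With a simplex on $q$ vertices and a random linear code over $\F_q$, the inequality one needs is
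\[
\frac{q^2}{2q-1}>\Big(\frac43\Big)^{q-1}.
\]
The two sides are equal for $q=2$, and the inequality fails for all $q\geq4$. In the other direction, we do not know whether $\ex(n,K_3,K_{1,2,2})=O(n^{5/2-\varepsilon})$ for some $\varepsilon>0$.

Our construction also leaves open the wheels with $2k$ spokes for $k\geq3$. To treat them in the same way, one would replace the Sidon set by a set $S\subseteq U^m$ in which all multisets of $k$ elements have distinct sums, still with $|S|$ exponentially larger than $(4/3)^m$. There are only $\binom{k+2}{2}^m$ possible sums, so $|S|^k\leq k!\binom{k+2}{2}^m$, and this rules out such a set when $k$ is large. It would be interesting to know whether a graph with no copy of a fixed long even wheel can have $n^{2+\varepsilon}$ triangles.

\end{document}
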